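\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{The Dimension of the Variety of Cyclic $2p$-Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use valuations and reduction modulo $p$ to study cyclic roots of length $2p$, where $p$ is an odd prime. We prove that they form a variety of dimension at most one, and we give a criterion in characteristic $p$ for this variety to be finite.
\end{abstract}

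\maketitle

\section{Introduction}

The cyclic $n$-roots are the solutions of one of the standard test systems of computer algebra:
$$ \sum_{i\in\ZZ/n} z_i z_{i+1}\cdots z_{i+h-1}=0\quad(1\le h\le n-1),\qquad z_0z_1\cdots z_{n-1}=1 .$$
The substitution $z_i=x_{i+1}/x_i$ identifies the solution set with
$$ X_n=\Bigl\{x\in(\CC^*)^{n}/\CC^* \,:\, \sum_{i\in\ZZ/n} x_{i+h}/x_i=0 \ \hbox{ for all } h\neq0\Bigr\}. $$
The points with all $|x_i|$ equal correspond to circulant complex Hadamard matrices.

Backelin \cite{Ba} showed that $\dim X_n\ge m-1$ when $m^2$ divides $n$. A conjecture going back to Bj\"orck, Fr\"oberg and Saffari \cite{BF,BS} says that $X_n$ is finite when $n$ is square-free. Haagerup \cite{Ha} proved this for prime $n$, by showing that the system has no solutions at infinity. Zhou \cite{Zh} showed that such solutions exist for every composite $n$. For composite square-free $n$, the finiteness results known to us come from computations in small lengths.

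This paper treats the first composite family, $n=2p$ with $p$ an odd prime. We know of no earlier bound on $\dim X_{2p}$ that is independent of $p$.

\begin{Theorem}\label{main}
For every odd prime $p$ we have $\dim X_{2p}\le 1$.
\end{Theorem}

In particular, up to a scalar, the circulant complex Hadamard matrices of order $2p$ contain no two-parameter family. The conjecture asks for dimension zero, and \emph{we do not prove that for any $p\ge 11$}. We do show where a curve of cyclic roots would have to come from.

Put $k=\overline{\FF}_p$. Consider polynomials $P,Q,P',Q'\in k[t]$ of degree at most $p-1$, not all constant, which satisfy
\begin{equation}\label{Ydef}
\begin{gathered}
P(g)P'(g)=Q(g)Q'(g)=1\quad\hbox{for all } g\in\FF_p,\\
\deg\,(P+Q)(P'+Q')\le p-2,\qquad \deg\,(P-Q)(P'-Q')\le p-2 .
\end{gathered}
\end{equation}
Primes never denote derivatives, and $\deg 0=-\infty$. Let $Y_p$ be the variety of these quadruples modulo the scaling $(\lambda P,\lambda Q,\lambda^{-1}P',\lambda^{-1}Q')$. Theorem \ref{main} follows from the next result.

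\begin{Theorem}\label{compare}
We have $\,\dim X_{2p}\le\max(0,\dim Y_p)\,$ and $\,\dim Y_p\le1$.
\end{Theorem}

The smallest case can be done at once.

\begin{Example}
Let $p=3$. On $\FF_3$ we have $P'\pm Q'=\pm(P\pm Q)/PQ$, so $P\pm Q$ is zero exactly when $P'\pm Q'$ is. Hence \eqref{Ydef} forces all four polynomials to have degree at most one. Then $PP'-1$ and $QQ'-1$ have degree at most two and three roots each, so all four are constant. Thus $Y_3$ is empty and $X_6$ is finite. \qed
\end{Example}

Three earlier ideas enter our proofs. Reducing Fourier transforms modulo $1-\zeta$, for a $p$-th root of unity $\zeta$, is the method of Frenkel's proof of Chebotarev's theorem \cite{Fr}. Products of coordinates over cosets of a subgroup are used to control cyclic roots of prime-power length in \cite{CC}. Our Lemma \ref{levels} is a version in characteristic $p$ of the familiar condition that weights sum to zero where a critical set of a master function reaches the boundary; compare \cite{CDFV}.

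The paper proceeds as follows. Section 2 compactifies $X_{2p}$ and describes the resulting scheme modulo $p$. Section 3 gives examples. In Section 4 we prove the valuation estimates which link a solution to its Fourier transform. Section 5 contains the proof of Theorem \ref{compare} and a finiteness criterion, which covers the lengths $6$, $10$ and $14$ without computer calculations.

\section{The cyclic system modulo $p$}

Write $\ZZ/2p=\ZZ/2\times\FF_p$, so that $x$ is a pair $(P,Q)$ of functions on $\FF_p$. Take a second pair $(P',Q')$ and set
$$ R=P+Q,\quad D=P-Q,\quad R'=P'+Q',\quad D'=P'-Q' .$$
Let $(F\star G)(h)=\sum_g F(g+h)G(g)$, and let $e_0$ be the indicator function of $0\in\FF_p$. We define a closed subscheme $\cZ\subset\PP^{2p-1}\times\PP^{2p-1}$ over $\ZZ$, with coordinates $(P,Q;P',Q')$, by
\begin{equation}\label{Zdef}
P(g)P'(g)=Q(g)Q'(g)=c\quad(g\in\FF_p),\qquad R\star R'=D\star D'=2pc\,e_0 .
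\end{equation}
Here $c$ abbreviates $P(0)P'(0)$. The sum and the difference of the last two equations are the correlation conditions for the shifts $(0,h)$ and $(1,h)$. Hence, in characteristic zero, the open set $\{c\ne0\}$ is $X_{2p}$.

Over a field of characteristic $p$ we identify functions on $\FF_p$ with polynomials in $t$ of degree at most $p-1$. Below, products of such functions are taken in the polynomial ring. We write $\Lambda=t^p-t$. To a function $F$ over any field we also attach
\begin{equation}\label{groupring}
 F[T]=\sum_{g=0}^{p-1}F(g)T^g=\sum_{j=0}^{p-1}f_j\,(T-1)^j,\qquad f_j=\sum_{g=0}^{p-1}F(g)\binom gj .
\end{equation}

\begin{Lemma}\label{order}
Let $F,G$ be nonzero functions with values in a field of characteristic $p$. Then $F[T]$ vanishes at $T=1$ to order exactly $p-1-\deg F$. Moreover, $F\star G=0$ if and only if $\deg F+\deg G\le p-2$.
\end{Lemma}

\begin{proof}
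The sum over $\FF_p$ of a polynomial of degree at most $p-1$ is minus its coefficient of $t^{p-1}$. So $f_j=0$ for $j<p-1-\deg F$, and $f_j\ne0$ for $j=p-1-\deg F$. The function $F\star G$ corresponds to $F[T]\,G[T^{-1}]$ modulo $T^p-1=(T-1)^p$. It is zero exactly when the two orders add up to at least $p$.
\end{proof}

Consider a point of $\cZ$ in characteristic $p$. By Lemma \ref{order}, the last two equations in \eqref{Zdef} say that
\begin{equation}\label{degs}
\deg RR'\le p-2\quad\hbox{and}\quad\deg DD'\le p-2 .
\end{equation}
The polynomial $RR'+DD'=2(PP'+QQ')$ takes the value $4c$ at $p$ points, so it is constant. The polynomial $RD'+DR'=2(PP'-QQ')$ vanishes on $\FF_p$. Hence there is a unique polynomial $W$ such that
\begin{equation}\label{pell}
\begin{gathered}
RR'+DD'=4c,\qquad RD'+DR'=4W\Lambda,\\
PP'=c+W\Lambda,\qquad QQ'=c-W\Lambda .
\end{gathered}
\end{equation}

We divide $\cZ(k)$ according to the vanishing of $c$ and $W$. The set $Z_0=\{W=0\}$ is closed. By \eqref{pell}, its points with $c\ne0$ are those where all four polynomials are constant. Its points with $c=0$ form two disjoint closed sets,
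$$ Z_P=\{Q=0,\ P'=0\}\quad\hbox{and}\quad Z_Q=\{P=0,\ Q'=0\}. $$
The set $\{c\neq0,\ W\ne0\}$ is $Y_p$. The remaining piece is $Z_*=\{c=0,\ W\ne0\}$.

\begin{Proposition}\label{structure}
In the partition $\cZ(k)=Z_0\sqcup Z_*\sqcup Y_p$, the set $Z_*$ is closed, and the open set $Y_p$ has dimension at most one.
\end{Proposition}

The dimension bound rests on the following lemma. We write $x_e$ for the $2p$ coordinates $P(g)$ and $Q(g)$.

\begin{Lemma}\label{levels}
Let $L\supset k$ be a field with a real valuation $\nu$ that is trivial on $k$. At any $L$-point of $\cZ$ with $c\ne0$, the numbers $\nu(x_e)$ are either all equal, or they take two values, each exactly $p$ times.
\end{Lemma}

\begin{proof}
Let $\cL\subset k^{2p}$ be the space of pairs $\xi=(P_1,Q_1)$ such that $R_1=P_1+Q_1$ and $D_1=P_1-Q_1$ satisfy $\deg R_1\le\deg R$ and $\deg D_1\le\deg D$. Then $x\in\cL\otimes L$. For every $\xi\in\cL\otimes L$, the bounds \eqref{degs} give
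$$ \sum_e\frac{\xi_e}{x_e}=\frac1{2c}\sum_{g\in\FF_p}(R_1R'+D_1D')(g)=0 .$$
Fix a real number $\tau$ and put $I=\{e:\nu(x_e)>\tau\}$. Choose a $k$-linear section of the projection of $\cL$ onto its image in $k^I$, and apply it to $(x_e)_{e\in I}$. The result is a vector $\xi\in\cL\otimes L$ with $\xi_e=x_e$ for $e\in I$ and $\nu(\xi_e)>\tau$ for all $e$. In the sum above, the terms with $e\in I$ equal $1$ and the others have positive valuation. So $p$ divides $|I|$. Since this holds for every $\tau$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
Suppose that a component of $Y_p$ has dimension at least two. Its function field is generated by the ratios $x_e/P(0)$, so two of these are algebraically independent over $k$. Give them the valuations $1$ and $2$, and extend to a real valuation of the function field. The numbers $\nu(x_e)$ then take at least three values, contrary to Lemma \ref{levels}.

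Now take a point with $c=0$. Write $R=\alpha\beta$ and $D=\alpha\gamma$ with $\beta,\gamma$ coprime; if one of these two is zero, the other is a constant. Since $RR'+DD'=0$, there is a nonzero polynomial $\delta$ with
\begin{equation}\label{abcd}
R=\alpha\beta,\quad D=\alpha\gamma,\quad R'=-\gamma\delta,\quad D'=\beta\delta,\quad 4W\Lambda=\alpha\delta(\beta^2-\gamma^2).
\end{equation}
The point lies in $Z_*$ exactly when the ratio $[\beta:\gamma]\in\PP^1(k(t))$ differs from $\pm1$.

We claim that only finitely many ratios occur. We may assume $\beta\gamma\ne0$. Then \eqref{degs} gives
\begin{equation}\label{degsum}
\deg\alpha+\deg\beta+\deg\gamma+\deg\delta\le p-2 .
\end{equation}
By \eqref{abcd}, the function $\beta/\gamma$ takes a value $\pm1$ at every point of $\FF_p$ that is not a root of $\alpha\delta$. There are at least $\deg\beta+\deg\gamma+2$ such points. Hence $\beta/\gamma$ is determined by the two degrees, by this set of points, and by the signs. This proves the claim. So $Z_*$ is a finite union of closed sets $\{c=0,\ \gamma R=\beta D\}$.
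\end{proof}

\section{Examples}

We give two examples of points with $c=0$. They show why Haagerup's method cannot be applied directly.

\subsection{Subgroups}
In any characteristic, take $P=1$, $Q=0$, $P'=0$, and let $Q'$ be a nonzero function whose values sum to zero. Then \eqref{Zdef} holds with $c=0$. Thus $\cZ$ contains a projective space of dimension $p-2$ at infinity. In characteristic $p$ it lies in $Z_P$. In particular, the bound of Theorem \ref{main} is false for the compactification $\cZ$ once $p\ge5$.

\subsection{Quadratic residues}
For $p\ge5$, the polynomials
$$ R=1,\qquad D=t^{(p-1)/2},\qquad R'=-t^{(p+1)/2},\qquad D'=t $$
satisfy \eqref{degs}, and $RR'+DD'=0$ and $RD'+DR'=-\Lambda$. They define a point of $Z_*$. Here $P$ vanishes on the non-squares of $\FF_p$, and $Q$ vanishes on the nonzero squares. So the zero patterns modulo $p$ need not come from subgroups. Our proof avoids classifying them, and uses only the fact that $Z_*$ is closed.

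\section{Valuations}

Let $K=\overline{\QQ}_p$, with residue field $k$, and fix a primitive $p$-th root of unity $\zeta\in K$. We normalize the valuation by $v(\zeta-1)=1$, so that $v(p)=p-1$. The valuation of a function, or of a pair of functions, is the least valuation of its values. Put
$$ \hat F(l)=\sum_gF(g)\zeta^{gl}\quad\hbox{and}\quad\check F(l)=\sum_gF(g)\zeta^{-gl}. $$
Let $N(F)$ be the number of zeros of $F$ in $\FF_p$. For $F\ne0$, let $d(F)$ be the degree of the reduction of $F$, after scaling to $v(F)=0$. Clearly $N(F)\le d(F)$.

\begin{Lemma}\label{fourier}
Every nonzero function $F:\FF_p\to K$ satisfies
$$ v(\hat F)-v(F)\le p-1-d(F)\quad\hbox{and}\quad N(\hat F)\le p-1-d(F). $$
The same holds for $\check F$.
\end{Lemma}

\begin{proof}
Assume $v(F)=0$, and put $\pi=\zeta-1$ and $j_0=p-1-d(F)$. By Lemma \ref{order}, the coefficient $f_{j_0}$ in \eqref{groupring} is a unit. The values of $\hat F$ are those of the polynomial $\sum_jf_j\pi^jU^j$ at the $p$ points $U=(\zeta^l-1)/\pi$. These points are integral with distinct residues, so their Vandermonde determinant is a unit. Hence $v(\hat F)=\min_j v(f_j\pi^j)\le j_0$.

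Next, $F[T]$ is divisible over the valuation ring by the product of the factors $T-\zeta^l$ with $\hat F(l)=0$. Its reduction therefore vanishes at $T=1$ to order at least $N(\hat F)$. That order is $j_0$. Finally, $\check F(l)=\hat F(-l)$.
\end{proof}

For a point $z=(P,Q;P',Q')$ of $\cZ(K)$ we set
$$ \varphi(z)=(a,b;a',b')=(\hat R,\hat D;\check R',\check D'). $$
The transform of $F\star G$ is $\hat F\check G$, so $a(l)a'(l)=b(l)b'(l)=2pc$ for all $l$. Since $a+b=2\hat P$ and $a'+b'=2\check P'$, we find
$$ \bigl((a+b)\star(a'+b')\bigr)(h)=4p\sum_gP(g)P'(g)\zeta^{gh}=4p^2c\,e_0(h), $$
and likewise for $a-b$ and $a'-b'$. Thus $\varphi$ maps $\cZ_K$ to itself and replaces $c$ by $2pc$. Its square replaces each of the four functions $F(g)$ by $2pF(-g)$. So $\varphi$ is an automorphism of $\cZ_K$ which preserves $\{c\ne0\}$.

The \emph{reduction} of $z$ is the point of $\cZ(k)$ obtained by scaling to $v(P,Q)=v(P',Q')=0$ and taking residues, which we denote by bars. The next two lemmas compare the reductions of $z$ and $\varphi(z)$.

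\begin{Lemma}\label{dichotomy}
If $z\in\cZ(K)$ reduces to a point outside $Z_0$, then $\varphi(z)$ reduces into $Z_P\cup Z_Q$.
\end{Lemma}

\begin{proof}
The number
$$ \mu(z)=v(a,b)+v(a',b')-v(P,Q)-v(P',Q') $$
does not depend on the scaling. The formula for $\varphi^2$ gives $\mu(z)+\mu(\varphi z)=2p-2$.

Scale $z$ as above. Since $W\ne0$, equation \eqref{pell} shows that $\deg\bar R+\deg\bar D'\ge p$ or $\deg\bar D+\deg\bar R'\ge p$. By Lemma \ref{fourier}, one of $v(a)+v(b')$ and $v(b)+v(a')$ is then at most $p-2$. We have shown that $\mu\le p-2$ at every point which reduces outside $Z_0$.

It follows that $\mu(\varphi z)\ge p$, so $\varphi(z)$ reduces into $Z_0$. After scaling $\varphi(z)$, its constant $c$ has valuation $v(2pc)-\mu(z)\ge1$. So that constant reduces to zero.
\end{proof}

\begin{Lemma}\label{boundary}
If $z\in\cZ(K)$ has $c=0$, then $z$ and $\varphi(z)$ do not both reduce into $Z_P\cup Z_Q$.
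\end{Lemma}

\begin{proof}
Suppose that they do. Let $F$ be the one of $P,Q$ for which $\bar F'\neq0$. Both $\bar R'$ and $\bar D'$ equal $\pm\bar F'$, so $d(R')=d(D')=d(F')\ge N(F')$. Lemma \ref{fourier} gives
$$ N(F')+N(a')\le p-1\quad\hbox{and}\quad N(F')+N(b')\le p-1. $$
Let $G$ be the one of $a,b$ which is nonzero in the reduction of $\varphi(z)$. In the same way $d(a+b)=d(a-b)=d(G)\ge N(G)$. The transforms of $a+b$ and $a-b$ are $2pP(-g)$ and $2pQ(-g)$. Hence
$$ N(G)+N(P)\le p-1\quad\hbox{and}\quad N(G)+N(Q)\le p-1. $$
Together these give $N(F)+N(F')+N(G)+N(G')\le2p-2$. But $c=0$, so $FF'$ and $GG'$ vanish at every point of $\FF_p$. The left side is therefore at least $2p$.
\end{proof}

Our last estimate shows that neither $Z_P$ nor $Z_Q$ can hold the reduction of a whole family of cyclic roots.

\begin{Lemma}\label{product}
Let $S$ be an irreducible subvariety of $\{c\ne0\}\subset\cZ_K$. If all points of $S(K)$ reduce into $Z_P$, or all reduce into $Z_Q$, then $S$ is a point.
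\end{Lemma}

\begin{proof}
By symmetry we consider $Z_P$. The function $\rho=\prod_gQ(g)/P(g)$ is regular on $S$. Take a point of $S(K)$, scaled as above, and put $M=v(c)$. All $v(x_e)$ lie in the interval $[0,M]$. We have $\bar R=\bar P\ne0$ and $\bar R'=\bar Q'\ne0$, so $\deg\bar P+\deg\bar Q'\le p-2$ by \eqref{degs}.

Now $v(P(g))=0$ for all but at most $\deg\bar P$ values of $g$. Also $v(Q(g))=M$ for all but at most $\deg\bar Q'$ values of $g$. Therefore
$$ v(\rho)\ \ge\ (p-\deg\bar Q')\,M-(\deg\bar P)\,M\ \ge\ 2M\ \ge\ 0 .$$
A nonconstant regular function on $S$ omits only finitely many values in $K$, so its valuation is not bounded below. Hence $\rho$ is constant, and $M$ is bounded on $S(K)$. The same reasoning now shows that every ratio $x_e/x_f$ is constant on $S$.
\end{proof}

\section{From characteristic $p$ to the complex roots}

We first assemble the lemmas, and then examine the curves that $Y_p$ could contain.

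\subsection{The dimension bound}
We use the following standard fact. Let $\cS$ be an irreducible closed subvariety of a product of projective spaces over $K$. Then the set of reductions of the points of $\cS(K)$ is closed, connected, and of pure dimension $\dim\cS$. Indeed, it is the geometric special fiber of the flat closure of $\cS$ over the integers of a finite extension of $\QQ_p$, and connectedness is Zariski's theorem. See \cite[\S\S4.4, 5.3, 10.1]{Liu}.

\begin{proof}[Proof of Theorem \ref{compare}]
The bound $\dim Y_p\le1$ is part of Proposition \ref{structure}. The variety $X_{2p}$ is defined over $\QQ$, so we may compute its dimension over $K$. Suppose that it has a component of dimension greater than $\max(0,\dim Y_p)$, and let $\cS$ be the closure of that component in $\cZ_K$. Let $\Sigma$ and $\hat\Sigma$ be the reductions of $\cS$ and $\varphi(\cS)$.

Every component of $\Sigma$ has dimension greater than $\dim Y_p$, and $Y_p$ is open. So $\Sigma\subset Z_0\sqcup Z_*$. Both pieces are closed and $\Sigma$ is connected, so $\Sigma$ lies in one of them. The same is true of $\hat\Sigma$.

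Suppose $\Sigma\subset Z_*$. Lemma \ref{dichotomy} gives $\hat\Sigma\subset Z_P\sqcup Z_Q$, and by connectedness $\hat\Sigma$ lies in one of these two sets. Lemma \ref{product} then says that $\varphi(\cS)$ is a point, a contradiction. Thus $\Sigma\subset Z_0$. Applying the same argument to $\varphi(\cS)$, we get $\hat\Sigma\subset Z_0$.

The variety $\cS$ is projective of positive dimension, and $c$ is a section of an ample line bundle. So there is a point $z\in\cS(K)$ with $c=0$. The reductions of $z$ and $\varphi(z)$ lie in $Z_0\cap\{c=0\}=Z_P\cup Z_Q$. This contradicts Lemma \ref{boundary}.
\end{proof}

\subsection{A criterion for finiteness}
We call a quadruple of nonzero polynomials $\alpha,\beta,\gamma,\delta\in k[t]$ \emph{exceptional} if it has the following three properties:
\begin{enumerate}
\item $\beta$ and $\gamma$ are coprime, and the degree bound \eqref{degsum} holds;
\item each $g\in\FF_p$ is a root of exactly one of $\alpha$, $\delta$ and $\beta^2-\gamma^2$;
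\item $\alpha$ and $\delta$ have the same number $j\ge1$ of distinct roots in $\FF_p$.
\end{enumerate}

\begin{Theorem}\label{criterion}
If there is no exceptional quadruple for $p$, then $Y_p$ and $X_{2p}$ are finite.
\end{Theorem}

\begin{proof}
By Theorem \ref{compare} it suffices to treat $Y_p$. Suppose that $Y_p$ contains an irreducible curve, with function field $L$. Represent its generic point by polynomials over $L$ with $c=1$, and put $U(g)=P(g)Q(g)$.

We claim that $\nu(U(g))$ is independent of $g$ for every place $\nu$ of $L/k$. This is clear if all $\nu(x_e)$ are equal. Otherwise Lemma \ref{levels} shows that the larger value is taken on a set $I$ of exactly $p$ coordinates. At the center of $\nu$ in $\cZ(k)$ we have $c=0$. There $(P,Q)$ vanishes exactly on $I$, and $(P',Q')$ vanishes exactly off $I$. We must show that $I$ contains one of $P(g),Q(g)$ for each $g$. This is clear if the center lies in $Z_P$ or $Z_Q$.

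If the center lies in $Z_*$, then \eqref{abcd} gives
$$ (2P,\,2Q;\,2P',\,2Q')=\bigl(\alpha(\beta+\gamma),\ \alpha(\beta-\gamma);\ \delta(\beta-\gamma),\ -\delta(\beta+\gamma)\bigr). $$
Since the two zero sets are complementary, property (2) holds. The set $I$ contains two coordinates over each root of $\alpha$, none over each root of $\delta$, and one over each other point of $\FF_p$. As $|I|=p$, the polynomials $\alpha$ and $\delta$ have the same number $j$ of roots in $\FF_p$. If $\beta\gamma=0$, then $\beta^2-\gamma^2$ is a nonzero constant and $p=2j$, which is impossible. So (1) holds. Our hypothesis now forces $j=0$, and the claim follows.

Hence all ratios $U(g)/U(0)$ lie in $k$. After adjoining $\sqrt{U(0)}$ and rescaling, we may assume that $U$ takes values in $k^*$. This extension is separable. So the enlarged field has a $k$-derivation $\partial$ which is nonzero on some ratio $x_e/x_f$. We let $\partial$ act on the coefficients of polynomials.

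On $\FF_p$ we have $R'=R/U$ and $D'=-D/U$. None of $R,D,R',D'$ is zero, since otherwise $RR'+DD'=4$ would make all four constant. The polynomials $R'\partial R-R\,\partial R'$ and $D'\partial D-D\,\partial D'$ vanish on $\FF_p$ and have degree at most $p-2$. So both are zero. Differentiating $RR'+DD'=4$ now gives
$$ R'\partial R+D'\partial D=0\quad\hbox{and}\quad R\,\partial R'+D\,\partial D'=0 .$$
Each of $R,R'$ is coprime to each of $D,D'$. Thus there are polynomials $h,h'$ with
$$ \partial R=hD',\qquad\partial D=-hR',\qquad\partial R'=h'D,\qquad\partial D'=-h'R ,$$
and $hR'D'=h'RD$. By the choice of $\partial$ we have $h\ne0$, and so $h'\ne0$.

The inequalities $\deg hD'\le\deg R$ and $\deg h'R\le\deg D'$ show that $h$ and $h'$ are constants in $t$. By coprimality, the identity $hR'D'=h'RD$ makes $R'$ proportional to $R$, and $D'$ proportional to $D$. So $\kappa R^2+\kappa'D^2=4$ for nonzero constants $\kappa,\kappa'$. Factoring the left side over an algebraic closure shows that $R$ and $D$ are constant. Then all four polynomials are constant, contrary to the definition of $Y_p$.
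\end{proof}

\subsection{Small primes}
The criterion recovers the finiteness of $X_6$, $X_{10}$ and $X_{14}$.

\begin{Proposition}
There is no exceptional quadruple for $p\le7$.
\end{Proposition}

\begin{proof}
In an exceptional quadruple, the nonzero polynomial $\beta^2-\gamma^2$ has exactly $p-2j$ roots in $\FF_p$, while $\deg\beta+\deg\gamma\le p-2-2j$. Hence $p-2j\le2(p-2-2j)$, that is, $2j\le p-4$. This leaves only $p=7$ and $j=1$, where one of $\beta,\gamma$ is cubic and the other is constant.

We obtain a cubic with one fiber containing three points of $\FF_7$, and another fiber containing exactly two. The affine group of $\FF_7$ has two orbits on triples, represented by $\{0,1,-1\}$ and $\{1,2,4\}$. So we may take the cubic to be $t^3-t$ or $t^3-1$. The first takes the distinct values $6,3,4,1$ at $2,3,4,5$. The other fibers of the second are $\{0\}$ and $\{3,5,6\}$. Neither has a fiber with exactly two points.
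\end{proof}

\begin{Example}
For $p=11$, take $\beta=t^3-3t+1$ and $\gamma=1$. Then
$$ \beta^2-\gamma^2=t(t-5)(t-6)(t-1)^2(t-9). $$
With $\alpha=(t-2)(t-3)(t-4)$ and $\delta=(t-7)(t-8)(t-10)$ we get an exceptional quadruple. So Theorem \ref{criterion} does not decide the length $22$. \qed
\end{Example}

An exceptional quadruple is only a necessary condition for a curve in $Y_p$, and we know of no prime for which such a curve exists. By Theorem \ref{compare}, the finiteness conjecture for all lengths $2p$ would follow if \eqref{Ydef} always had finitely many nonconstant solutions up to scaling. That question remains open.

\end{document}
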